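\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm,top=26mm,bottom=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\rg}{\operatorname{rg}}
\newcommand{\dist}{\operatorname{dist}}
\title{An asymptotically optimal additive bound for rainbow girth in Aharoni's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Aharoni conjectured that a simple $n$-vertex graph with $n$ color classes of size at least $r$
has a rainbow cycle of length at most $\lceil n/r\rceil$. Hao, Lei, Liu and Xu proved the bound
$n/r+5000$. We prove the bound $n/r+1+O((r/n)^{1/8})$, in which the constant $1$ is best possible.
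This is new already for digraphs, where it improves Shen's bound $n/r+73$ for the
Caccetta--H\"aggkvist conjecture when $n/r$ is large. We also show that the two conjectures are
equivalent when $n/r$ is large. Hence Aharoni's conjecture holds exactly for $n\ge Cr^2$, where
$C$ is an absolute constant.
\end{abstract}

\section{Introduction}

Our digraphs have no loops or parallel arcs, and $n$ and $r$ denote positive integers. The
\emph{girth} of a digraph is the least length of a directed cycle in it. The following problem
dates from 1978.

\begin{conjecture}[Caccetta and H\"aggkvist~\cite{CH}]\label{conj:CH}
Every $n$-vertex digraph with minimum out-degree at least $r$ has girth at most $\lceil n/r\rceil$.
\end{conjecture}

Shen~\cite{ShenGirth} settled the range $n\ge2r^2-3r+1$. For all $n$ and $r$, the girth is known
to be at most $n/r+c$. Chv\'atal and Szemer\'edi~\cite{CS} obtained $c=2500$,
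Nishimura~\cite{Nishimura} obtained $c=304$, and Shen~\cite{Shen} obtained $c=73$. We refer to
the last result as \emph{Shen's bound}.

A subgraph of an edge-colored graph $G$ is \emph{rainbow} if no color appears on it twice. The
\emph{rainbow girth} $\rg(G)$ is the least length of a rainbow cycle. Aharoni suggested the
following strengthening of Conjecture~\ref{conj:CH}.

\begin{conjecture}[Aharoni~\cite{ADH}]\label{conj:A}
Let $G$ be a simple $n$-vertex graph whose edges are colored with $n$ colors, each used at least
$r$ times. Then $\rg(G)\le\lceil n/r\rceil$.
\end{conjecture}

Given a digraph without opposite arcs, color each arc by its tail and forget the directions. The
rainbow cycles are then exactly the directed cycles, so Conjecture~\ref{conj:A} implies
Conjecture~\ref{conj:CH} for the same $n$ and $r$. We call the result a \emph{tail coloring}. Its
color classes are stars with distinct centres. For $n>2r$, the digraph on $\mathbb Z/n\mathbb Z$
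with arcs from $i$ to $i+1,\dots,i+r$ attains both conjectured bounds. If $n\equiv1\pmod r$, its
girth is $n/r+1-1/r$. Thus no bound of the form $n/r+c$ with $c<1$ can hold, even for large $n/r$.

Conjecture~\ref{conj:A} is trivial for $r=1$ and was proved for $r=2$ by DeVos et
al.~\cite{DeVos}. Clinch, Goerner, Huynh and Illingworth~\cite{CGHI} gave the bound $4n/9+7$ for
$r=3$. Hompe and Spirkl~\cite{HS} proved the conjecture up to a constant factor, and Hompe and
Huynh~\cite{HH} proved it up to an additive term $O(r^5\log^2r)$. The dependence on $r$ was
recently removed.

\begin{theorem}[Hao, Lei, Liu and Xu {\cite[Theorem~1.2]{HLLX}}]\label{thm:HLLX}
Every graph $G$ as in Conjecture~\ref{conj:A} satisfies $\rg(G)\le n/r+5000$.
\end{theorem}

Our main theorem determines the best additive term as $n/r$ tends to infinity.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n$ and $r$, every graph $G$ as in
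Conjecture~\ref{conj:A} satisfies
\[
   \rg(G)\le \frac nr+1+C\Bigl(\frac rn\Bigr)^{1/8}.
\]
\end{theorem}

It follows from two separate results. The first concerns digraphs. The second says that, for
large $n/r$, only tail colorings can come close to the conjectured bound.

\begin{theorem}\label{thm:digraph}
There is an absolute constant $C$ such that every $n$-vertex digraph with minimum out-degree at
least $r$ has girth at most $n/r+1+C(r/n)^{1/8}$.
\end{theorem}

\begin{theorem}\label{thm:reduction}
There is an absolute constant $x_0$ with the following property. Let $r\ge2$ and $n\ge x_0r$, and
let $G$ be a simple $n$-vertex graph with $n$ color classes of size exactly $r$. If the coloring
is not a tail coloring, then $\rg(G)\le0.9\,n/r$.
\end{theorem}

Guo~\cite{Guo} proved a logarithmic bound when a fixed proportion of the classes are not stars.
In Theorem~\ref{thm:reduction} one such class is enough. We obtain the following consequences.

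\begin{corollary}\label{cor}
If $n/r$ exceeds a suitable absolute constant, then the following hold.
\begin{enumerate}
\item[(i)] Conjectures~\ref{conj:CH} and~\ref{conj:A} hold with $\lceil n/r\rceil+1$ in place of
$\lceil n/r\rceil$. They hold as stated whenever $\lceil n/r\rceil-n/r>C(r/n)^{1/8}$.
\item[(ii)] The two conjectures are equivalent for the pair $(n,r)$. In particular,
Conjecture~\ref{conj:A} holds if also $n\ge2r^2-3r+1$.
\end{enumerate}
\end{corollary}

Part (ii) gives the exact bound for each fixed $r$ and all large $n$, which was open even for
$r=3$. We do not prove either conjecture in full. For large $n/r$, the remaining case is that of
digraphs in which $n<2r^2-3r+1$ and $n/r$ is an integer or lies just below one. Our constants are
effective but large, so Shen's bound and Theorem~\ref{thm:HLLX} remain better for moderate $n/r$.

We put $x=n/r$ throughout, and all implied constants are absolute. In Section~\ref{sec:digraph}
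we prove Theorem~\ref{thm:digraph} by finding $g-1$ disjoint breadth-first layers in a digraph of
girth $g$. If a typical layer can be as small as $(1-\eta)r$, then the layer before it contains
about $g\eta r$ vertices with almost the same out-neighbors. We start from these vertices and
count them in addition to the $g-1$ layers, which makes up for the loss in every layer. The idea
of compensating for a small boundary by the size of the set behind it comes from Hamidoune's
proof for vertex-transitive digraphs~\cite{Hamidoune}. In Section~\ref{sec:main} we prove
Theorem~\ref{thm:reduction}, building on the methods of~\cite{HH,HLLX}, and deduce the main
theorem.

\section{Short directed cycles from disjoint layers}\label{sec:digraph}

We begin with a growth estimate from the proof of \cite[Lemma~2.2]{HLLX}, and recall its short
proof.

\begin{lemma}\label{lem:ball}
Let $1\le t<J$ and $d\ge1$, and let $v$ be a vertex of a digraph with no directed cycle shorter
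than $J$. Suppose that all vertices at distance less than $t$ from $v$ have out-degree at least
$d$. Then the set $A$ of vertices at distance $1,\dots,t$ from $v$ satisfies
$|A|\ge dt(1-146/J)$.
\end{lemma}

\begin{proof}
We may assume $t\ge2$. Arrange $k=\lfloor J/t\rfloor$ copies of $A$ in a cycle. In each copy keep
the arcs leaving vertices at distance less than $t$ from $v$. Join each vertex at distance $t$ to
all out-neighbors of $v$ in the next copy. The new digraph has minimum out-degree at least $d$ and
girth at least $kt$. Shen's bound gives $kt\le k|A|/d+73$, and $k\ge J/(2t)$.
\end{proof}

For the rest of this section, $D$ is an $n$-vertex digraph with minimum out-degree at least $r$
and girth $g$. We assume that $g$ is large and that $x\le g-1$, and we aim to show that
\begin{equation}\label{eq:aim}
   x\ge g-1-O(g^{-1/8}).
\end{equation}
Replacing every vertex by $g$ independent twins, we may assume $r\ge g$. The \emph{mass} of a
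vertex set $X$ is $\mu(X)=|X|/r$. For a nonempty set $S$, the \emph{layer} $L_i(S)$ consists of
the vertices at distance $i$ from $S$, and $B_i(S)=L_0(S)\cup\dots\cup L_i(S)$. We put
$B_{-1}(S)=\emptyset$ and omit $S$ when it is understood.

Shen's bound for $D[Y]$ shows that every nonempty set $Y$ contains a vertex $w$ with
\begin{equation}\label{eq:sparse}
   \mu(N^+(w)\cap Y)\le2\mu(Y)/g .
\end{equation}
For $0\le t\le g-2$ we also have
\begin{equation}\label{eq:balls}
   \mu(B_t(v))\ge t-\frac{146t}{g}\quad\text{for all }v,
   \qquad \frac1n\sum_v\mu(B_t(v))\le t+146 .
\end{equation}
The first inequality is Lemma~\ref{lem:ball}. For the second, a vertex $u\ne v$ that reaches $v$
within $g-1-t$ steps lies outside $B_t(v)$. By Lemma~\ref{lem:ball} and double counting, such
vertices have mass at least $g-1-t-146$ on average over $v$, while the total mass is at most
$g-1$.

Fix the parameters
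\[
  T=\lfloor g/100\rfloor,\quad \tau=\lfloor g/10^6\rfloor,\quad
  R=\lfloor g^{1/4}\rfloor,\quad \Lambda=g^{1/8},\quad \sigma=g^{-1/2}.
\]
Note that $R\sigma\le1/R$. A nonempty set $S$ is \emph{regular} if
$\mu(B_{3\tau}(S))\le3\tau+\Lambda$. By~\eqref{eq:balls}, some single vertex is regular. Given
$S$, call a vertex $y\in L_i$ \emph{forward} if $B_T(y)\cap B_{i-1}=\emptyset$.

\begin{lemma}\label{lem:layers}
Let $S$ be regular and $0\le j<3\tau$. Then $\mu(L_{j+1})\ge0.99$. If $\mu(L_j)\le1.1$, then
$\mu(L_{j+1})\ge1-O(1/g)$, and the non-forward vertices of $L_{j+1}$ have mass at most
$2(\mu(L_{j+1})-1)+O(1/g)$.
\end{lemma}

\begin{proof}
Let $1\le i\le3\tau$ and $y\in B_{i-1}$, and put $Y_u=B_u(y)\cap B_{i-1}$. Choose $u<T$ with
$\mu(Y_{u+1}\setminus Y_u)\le\mu(Y_T)/T$, and apply~\eqref{eq:sparse} to $Y_u$. The resulting
vertex has all its out-neighbors in $Y_{u+1}$ or in $B_T(y)\cap L_i$. Since
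$\mu(Y_T)\le g/10^5$, we obtain
\begin{equation}\label{eq:escape}
   \mu(B_T(y)\cap L_i)\ge1-103\,\mu(B_T(y)\cap B_{i-1})/g\ge0.99 .
\end{equation}
This proves the first assertion.

Next suppose that every vertex of $B_{i-1}$ reaches all but mass $h$ of $L_i$ within $3T$ steps.
Then every non-forward vertex of $L_i$ has walks of positive length at most $4T$ to all but mass
$h$ of $L_i$. As $8T<g$, these walks define an irreflexive antisymmetric relation on the
non-forward vertices of $L_i$. If there are any such vertices, one of them is therefore related to
at most half of them. Hence they have mass at most $2h$.

Now let $\mu(L_j)\le1.1$. If $j\ge1$, then by~\eqref{eq:escape} we may take $h=0.11$ for $i=j$.
The non-forward vertices of $L_j$ thus have mass at most $0.22$, and every vertex of $B_{j-1}$
reaches a forward vertex of $L_j$ within $T$ steps. It follows that every vertex of $B_j$ reaches
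a forward vertex $w\in L_j$ within $2T$ steps. This also holds for $j=0$. Since
$B_T(w)\cap B_j\subseteq L_j$, \eqref{eq:escape} gives $\mu(B_T(w)\cap L_{j+1})\ge1-O(1/g)$. We
may therefore take $h=\mu(L_{j+1})-1+O(1/g)$ for $i=j+1$.
\end{proof}

Let $S$ be regular. Among $L_0,\dots,L_{3\tau}$, let $\Sigma^+$ be the total amount by which the
masses exceed $1$, and $\Sigma^-$ the total amount by which they fall short of $1$. Regularity
gives $\Sigma^+-\Sigma^-\le\Lambda$, and Lemma~\ref{lem:layers} gives
$\Sigma^-\le O(1)+\Sigma^+/10$. Using that lemma again, we get
\begin{equation}\label{eq:total}
  \sum_{i=0}^{3\tau}|\mu(L_i)-1|=O(\Lambda),\qquad
  \mu(\{y\in B_{3\tau}:y\text{ is not forward}\})=O(\Lambda).
\end{equation}
If $y\in L_i$ is forward and $i\le j\le3\tau$, then $B_{j-i}(y)\subseteq B_j\setminus B_{i-1}$.
Comparing masses by \eqref{eq:balls} and~\eqref{eq:total}, we find that
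\begin{equation}\label{eq:cover}
  B_{j-i}(y)\text{ contains all but mass }O(\Lambda)\text{ of }B_j\setminus B_{i-1}.
\end{equation}

Call a vertex $y$ \emph{typical} if $\mu(B_{3\tau+R+1}(y))\le3\tau+R+\Lambda/2$.
By~\eqref{eq:balls} and Markov's inequality, the other vertices have mass $O(g/\Lambda)$. An index
$p$ with $1\le p\le\tau$ is \emph{good} for $S$ if $L_p$ contains a typical forward vertex and
\[
   |\mu(L_i)-1|\le\sigma\qquad(p-1\le i\le p+R).
\]
By Lemma~\ref{lem:layers}, the displayed condition implies that the non-forward vertices in each
of $L_p,\dots,L_{p+R}$ have mass $O(\sigma)$. Together with~\eqref{eq:total}, this shows that all
but $O(R\Lambda/\sigma+g/\Lambda)=O(g^{7/8})$ of the indices $1,\dots,\tau$ are good. For a good
index $p$, define
\[
   K(S,p)=\{w\in L_p:\ \mu(L_{p+1}\setminus N^+(w))\le2/R\}.
\]
The next lemma shows that this set is large whenever $L_{p+1}$ is small.

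\begin{lemma}\label{lem:twins}
If $p$ is good for a regular set $S$, then $\mu(K(S,p))\ge g\,(1-\mu(L_{p+1}))-O(\sigma)$.
\end{lemma}

\begin{proof}
Put $\eta=1-\mu(L_{p+1})$. We may assume $\eta>0$, and then $\eta=O(1/g)$ by
Lemma~\ref{lem:layers}. Let $Z_t$ be the set of $w\in L_p$ with $B_t(w)\cap B_{p-1}=\emptyset$.
These sets decrease with $t$, and $\mu(L_p\setminus Z_T)=O(\sigma)$. Choose $1\le t<T$ with
$\mu(Z_t\setminus Z_{t+1})=O(\sigma/g)$, and put $Z=Z_{t+1}$. All out-neighbors of a vertex of $Z$
lie in $Z_t\cup L_{p+1}$. Its out-neighbors in $Z$ therefore have mass at least
$\eta'=\eta-O(\sigma/g)$. We may assume $\eta'>g^{-2}$, since otherwise $g\eta=O(\sigma)$.

Call $w\in Z$ \emph{light} if $\mu(N^+(w)\cap Z)\le1/R$, and \emph{heavy} otherwise. A light
vertex has out-neighbors of mass at least $1-2/R$ in $L_{p+1}$, so it belongs to $K(S,p)$. Sample
$\lfloor\sqrt g\rfloor$ vertices of $Z$ uniformly and independently. A given heavy vertex has no
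out-neighbor in the sample with probability at most
$\exp(-\lfloor\sqrt g\rfloor/(2R))\le g^{-3}$. Hence there is a set $P\subseteq Z$ with
$|P|\le\sqrt g$ such that the heavy vertices without an out-neighbor in $P$ have mass at most
$g^{-2}$.

Take the subdigraph induced by $P$ and the light vertices. Add an arc from $u$ to $z$ whenever
$z\in P$ and $D$ has a path of length two from $u$ to $z$. A cycle uses at most $|P|$ new arcs, so
the girth is at least $g-\sqrt g$. Now replace each vertex of $P$ by $\lceil\eta'r\rceil$ twins. A
vertex with an arc to $P$ has out-degree at least $\eta'r$. For any other vertex, the heavy
out-neighbors in $Z$ have mass at most $g^{-2}$, so its out-degree is at least
$(\eta'-g^{-2})r$. Shen's bound gives
\[
   \mu(K(S,p))+\sqrt g\,(\eta'+1/r)\ge(\eta'-g^{-2})(g-\sqrt g-73).
\]
The lemma follows, since $\eta'=O(1/g)$ and $r\ge g$.
\end{proof}

We control only the first $3\tau$ layers from a regular set. To go further, we restart from a
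large subset of one layer. We need precise bounds on the distances to every vertex of this subset.

\begin{lemma}\label{lem:restart}
Let $p$ be good for a regular set $S$, and put $q=p+R$. There is a regular set $S'$ of forward
vertices of $L_q$ such that $\mu(S')\ge1-O(1/R)$ and every $s\in S'$ satisfies
\begin{enumerate}
\item[(i)] $\dist(y,s)\le R$ for all $y\in K(S,p)$;
\item[(ii)] $\dist(y,s)\le q-i+1$ for all forward $y\in L_i$ with $p\le i\le p+R/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\le i<q$, and let $X\subseteq L_i$ contain a forward vertex. Applying~\eqref{eq:sparse} to
the forward vertices of $X$, we find $w\in X$ with
\begin{equation}\label{eq:step}
   \mu(N^+(w)\cap(L_i\setminus X))+\mu(N^+(w)\cap L_{i+1})\ge1-O(\sigma).
\end{equation}
In particular, for $\theta\le1/2$,
\begin{equation}\label{eq:holes}
  \mu(L_i\setminus X)\le\theta\quad\Longrightarrow\quad
  \mu(L_{i+1}\setminus N^+(w))\le\theta+O(\sigma)\ \text{ for some }w\in X.
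\end{equation}

Let $y\in L_i$ be as in (ii). Put $k=\lfloor R/4\rfloor$ and
\[
   X_u=B_u(y)\cap L_{i+u},\qquad W_u=B_{u+1}(y)\cap L_{i+u}.
\]
We claim that $\mu(W_u)\ge1-O(1/R)$ for some $u<k$. If each of $X_0,\dots,X_{k-1}$ contains a
forward vertex, then \eqref{eq:step} gives $\mu(W_u)-\mu(X_u)+\mu(X_{u+1})\ge1-O(\sigma)$ for all
$u<k$. Summing these inequalities proves the claim. Otherwise $\mu(X_{u+1})=O(\sigma)$ for some
$0\le u<k-1$. The ball $B_{u+1}(y)$ has mass at least $u+1-O(R/g)$. Since $y$ is forward, it lies
in $L_i\cup\dots\cup L_{i+u-1}\cup W_u\cup X_{u+1}$. Hence $\mu(W_u)\ge1-O(R\sigma)$, and the
claim holds again.

Now apply~\eqref{eq:holes} at most $R$ times. For some $\theta=O(1/R)$, every $y\in L_i$ as in
(ii) reaches all but mass $\theta$ of $L_{q-1}$ within $q-i$ steps. Likewise, every $y\in K(S,p)$
does so within $R-1$ steps. Let $E$ be the set of vertices of $L_q$ whose in-neighbors in
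$L_{q-1}$ have mass at most $\theta$, and let $S'$ consist of the forward vertices of
$L_q\setminus E$. Then (i) and (ii) hold.

By double counting, the vertices of $L_{q-1}$ that send arcs to more than half of $E$ have mass at
most $2\theta$. Applying~\eqref{eq:holes} to the other vertices of $L_{q-1}$ gives
$\mu(E)/2\le2\theta+O(\sigma)$. Thus $\mu(S')\ge1-O(1/R)$.

Finally, take a typical forward vertex $y\in L_p$. By (ii), we have
$B_{3\tau}(S')\subseteq B_{3\tau+R+1}(y)$. Since the vertices of $S'$ are forward,
$B_{3\tau}(S')$ avoids $B_{q-1}(S)$, which contains $B_{R-1}(y)$. By~\eqref{eq:balls},
\[
   \mu(B_{3\tau}(S'))\le(3\tau+R+\Lambda/2)-(R-2)\le3\tau+\Lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
If $g\le x+1$ there is nothing to prove. Otherwise $g^{-1/8}\le x^{-1/8}$, and bounded values of
$g$ are covered by increasing $C$. It therefore suffices to prove~\eqref{eq:aim}.

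Among all regular sets and their good indices, choose $S_0$ and $p_0$ to minimize
$\mu(L_{p_0+1}(S_0))$. Put
\[
   \eta=\max\{0,\,1-\mu(L_{p_0+1}(S_0))\},\qquad K=K(S_0,p_0).
\]
Lemma~\ref{lem:twins} gives $\mu(K)\ge g\eta-O(\sigma)$. Given $S_a$ and $p_a$, put $q_a=p_a+R$
and take $S_{a+1}\subseteq L_{q_a}(S_a)$ from Lemma~\ref{lem:restart}. Then choose an index
$p_{a+1}\ge\tau/2$ that is good for $S_{a+1}$. Set $t_0=-p_0$ and $t_{a+1}=t_a+q_a$, and assign
\emph{time} $t_a+i$ to the layer $L_i(S_a)$. Thus $K$ has time $0$ and $S_1$ has time $t_1=R$.

Let $m$ be the largest index with $t_m\le g-1$, so that $m=O(1)$. Let $U_0$ consist of $K$ and the
forward vertices of the layers $L_i(S_0)$ with $p_0<i<q_0$. Put
\[
   U_a=B_{q_a-1}(S_a)\quad(1\le a<m),\qquad U_m=B_{g-1-t_m}(S_m).
\]
We will show that $U_0,\dots,U_m$ are pairwise disjoint. The main step is to prove that
\begin{equation}\label{eq:timing}
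   \dist(y,s)\le t_{a+2}\qquad\text{for all }y\in U_a\text{ and }s\in S_{a+2}
   \quad(0\le a\le m-2).
\end{equation}

Suppose first that $a=0$ and that the layer of $y$ has time at most $R/2$. By
Lemma~\ref{lem:restart}, $y$ reaches every vertex of $S_1$ within $t_1$ steps. Some vertex of
$S_1$ reaches $s$ within $q_1$ steps, so \eqref{eq:timing} holds.

In all other cases there is a forward vertex $y'\in L_i(S_a)$ with
\[
   \dist(y,y')=O(\Lambda),\qquad i\le q_a+O(\Lambda),\qquad t_a+i\ge R/2 .
\]
For $a=0$ take $y'=y$. For $a\ge1$ we have $t_a\ge R$, and by \eqref{eq:balls}
and~\eqref{eq:total} a ball of radius $O(\Lambda)$ about $y$ is too large to consist of
non-forward vertices.

Let $k\le R/2$ be a positive integer and put $j=q_a+p_{a+1}+k$, so that $i\le j\le3\tau$. Let $X$
be the set of forward vertices, with respect to $S_{a+1}$, in the $k$ layers starting with
$L_{p_{a+1}}(S_{a+1})$. Then $\mu(X)\ge k/2$ and
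$X\subseteq B_j(S_a)\setminus B_{q_a-1}(S_a)$. By \eqref{eq:total} and~\eqref{eq:cover}, the ball
$B_{j-i}(y')$ contains all but mass $O(\Lambda)$ of the latter set. We can therefore choose
$k=O(\Lambda)$ so that this ball meets $X$. By Lemma~\ref{lem:restart}(ii), every vertex of $X$
reaches $s$ within $R+1$ steps. Since $\Lambda=o(R)$, we get
\[
  \dist(y,s)\le O(\Lambda)+(j-i)+R+1=t_{a+2}-(t_a+i)+O(\Lambda)\le t_{a+2}.
\]
This proves~\eqref{eq:timing}.

For $a<m$, the set $B_T(S_{a+1})$ avoids $U_a$, because the vertices of $S_{a+1}$ are forward. In
particular, $U_a$ is disjoint from $U_{a+1}$ and from $S_{a+2}$. If $y\in U_a\cap U_b$ with
$b\ge a+2$, then some $s\in S_{a+2}$ reaches $y$ within $g-1-t_{a+2}$ steps. As $y\ne s$,
\eqref{eq:timing} gives a directed cycle of length at most $g-1$. This is impossible, so the sets
are disjoint.

It remains to add up their masses. We have $\mu(U_0)\ge\mu(K)+R-1-O(1/R)$. The sets
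$U_1,\dots,U_m$ consist of one layer for each time from $R$ to $g-1$. The first layer of each set
has mass at least $1-O(1/R)$. Within each set, let every layer of mass greater than $1.1$ pass
mass $0.01$ to the next one. By Lemma~\ref{lem:layers}, every layer other than the first then has
mass at least $1-O(1/g)$. By the choice of $S_0$ and $p_0$, a layer that follows a good index has
mass at least $1-\eta$. All but $O(g^{7/8})$ of the layers follow a good index. Therefore
\[
   x\ge\mu(K)+(g-1)(1-\eta)-O(g^{-1/8})\ge g-1-O(g^{-1/8}).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The \emph{excess} of a multigraph is the number of edges minus the number of vertices. Loops and
pairs of parallel edges count as cycles. We quote two lemmas. The first, stated here for unit
weights, is a form of the bound of Bollob\'as and Szemer\'edi~\cite{BS}.

\begin{lemma}[{\cite[Lemma~2.1]{HLLX}}]\label{lem:excess}
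A multigraph with $m$ edges and excess at least $q$, where $q$ is a positive integer, has a cycle
of length at most $2m\log_2(q+1)/(3q)$.
\end{lemma}

\begin{lemma}[{\cite[Lemma~3.1]{HLLX}}]\label{lem:pairs}
Let $F$ be a nonempty set of edges and $N$ a set of vertices, none of which meets all edges of
$F$. There is a list of at most four pairs in $N$ such that deleting a subset of $N$ that contains
no listed pair leaves an edge of $F$.
\end{lemma}

Let $H$ be a simple edge-colored graph whose vertices have positive integer weights $\omega(v)$,
and let $V(H)$ be partitioned into $U$ and $N$. Suppose that a monochromatic star is
\emph{designated} at each centre $u\in U$, with distinct colors at distinct centres, and that the
leaves of each such star have total weight at least $d\ge1$. Let $W$ be the total weight of the
centres with no leaf in $N$. The next lemma adapts the random choice of roots in
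\cite[Lemma~2.2]{HLLX}. We keep only the part of the forest reached from a few prescribed edges,
which removes all dependence on the number of vertices.

\begin{lemma}\label{lem:closure}
Let $J$ be a sufficiently large integer, and suppose that $\rg(H)\ge J$ and $W/d\le2J$. If $b$
undesignated colors appear in $H$, where $1\le b\le J$, then $H$ has a nonempty rainbow subgraph
with excess at least $b-|N|$ and at most $1.03\,W/d+O(b)$ edges.
\end{lemma}

\begin{proof}
Fix one edge of each of the $b$ colors. Direct the designated stars from their centres to their
leaves. Directed cycles are rainbow, so none is shorter than $J$. Let $A$ consist of $N$ and the
centres with a leaf in $N$. Put each $v\notin A$ into a set $P$ independently with probability
$1-e^{-\omega(v)/(100d)}$, so that $\mathbb E|P|\le W/(100d)$. For $u\notin A$, let $\ell(u)$ be
the directed distance from $u$ to $(A\cup P)\setminus\{u\}$. It does not depend on whether
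$u\in P$.

Let $1\le j<J$. If $u$ does not reach $A$ within $j$ steps, then the vertices at distance
$1,\dots,j$ from $u$ have weight at least $0.99dj$. This follows from Lemma~\ref{lem:ball} after
replacing each $v$ by $\omega(v)$ twins. In either case $\Pr(\ell(u)>j)\le e^{-0.0099j}$, and so
$\mathbb E\min\{\ell(u),J\}<102$. Let $Q$ consist of $P$ and the ends of the fixed edges that lie
outside $A$. The probability that $\ell(u)\ge J$ for some $u\in Q$ is $O(Je^{-0.0099J})$.
Conditioning on the complementary event, we find a choice of $P$ with
\[
   \sum_{u\in Q}\ell(u)\le1.03\,W/d+O(b).
\]

At each $u\notin A$ with finite $\ell(u)$, select the first arc of a shortest path to
$(A\cup P)\setminus\{u\}$. At each centre in $A$, select an arc to $N$. Starting from each end of
a fixed edge, follow the selected arcs until the walk reaches $N$ or repeats a vertex. A walk
leaving $u\in Q$ reaches $A\cup P$ within $\ell(u)$ steps, and after reaching $A$ it takes at most
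one more step. The walks therefore use at most $\sum_{u\in Q}\ell(u)+2b$ arcs, one for each centre
visited. With the $b$ fixed edges they form the required subgraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\delta>0$ be a small absolute constant and let $x$ be sufficiently large. Suppose that
$\rg(G)>0.9x$. We apply Lemma~\ref{lem:closure} with $J=\lceil0.9x\rceil$, and with unit weights
unless stated otherwise.

Put $a=\lfloor r/20\rfloor$. Whenever a vertex meets at least $r-a$ edges of one color, choose one
such color and designate the star of its edges at that vertex. No color is designated twice,
because $2(r-a)-1>r$. Let $U$ be the set of centres, let $N=V(G)\setminus U$, and put $t=|N|$.
There are $t$ undesignated colors, and each has more than $a$ edges avoiding any given vertex of
$N$. If $t=0$, then some designated star is not a whole color class, since the coloring is not a
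tail coloring. In that case we cancel this designation and move its centre to $N$, so that $t=1$.
The undesignated color then has an edge avoiding the vertex of $N$.

Suppose first that $t\le\delta x$, which includes the case just described. Fix $v\in N$. If $v$ is
a leaf of at least $n/5$ designated stars, apply Lemma~\ref{lem:closure} to $G$ with $W\le0.8n$
and $d=r-a\ge0.95r$. The resulting subgraph has nonnegative excess, so it contains a cycle.
Otherwise delete $v$ and, as in \cite[Lemma~3.3]{HLLX}, add one to the weight of another leaf of
each star that contained $v$. All colors survive, $W\le1.2n$, and we may again take $d=r-a$. Now
the subgraph has excess at least one, so by Lemma~\ref{lem:excess} it has a cycle using at most
two thirds of its edges. In both cases
\[
   \rg(G)\le\frac{1.03\cdot0.8}{0.95}\,x+O(\delta x)<0.9x,
\]
provided that $\delta$ is small. This is a contradiction.

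Suppose next that $\delta x<t\le a$. The undesignated colors have $tr$ edges, and fewer than $ta$
of these lie inside $N$. If one lies inside $U$, let $H$ consist of this edge and the designated
edges in $G[U]$, and take $b=1$. Otherwise some $v\in N$ is joined to $U$ by more than $r-a$ of
them. These edges cannot all have the same color, as $v$ is not a centre. In this case add $v$ and
two such edges of different colors to the designated edges in $G[U]$, and take $b=2$. Every
designated star keeps at least $r-2a\ge0.9r$ leaves. Lemmas~\ref{lem:closure}
and~\ref{lem:excess} give
\[
   \rg(G)\le\frac23\cdot\frac{1.03}{0.9}\,x+O(1)<0.9x .
\]

We are left with $t>\max\{\delta x,a\}$, so that $t=\Omega(\max\{x,r\})$. Suppose that
$r\le x^{1/3}$. Apply Lemma~\ref{lem:pairs} to all $n$ colors. By Tur\'an's theorem, some
$q\ge t^2/(8n+t)=\Omega(x/r)$ vertices of $N$ contain none of the listed pairs. Delete them and
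keep one edge of each color. Lemma~\ref{lem:excess} gives
$\rg(G)=O((n/q)\log n)=O(r^2\log n)=o(x)$, a contradiction.

Finally let $r>x^{1/3}$, so that $n<r^4$. Here we follow the proof of \cite[Lemma~3.2]{HLLX}, with
different parameters. Consider the set of leaves of each designated star. For each undesignated
color and each $v\in N$, consider also the set of ends of the edges of that color that avoid $v$.
These are at most $2n^2$ sets, each of size at least $\sqrt a$. Choose each vertex independently
with probability $r^{-0.45}$. With positive probability the chosen set $S$ meets all these sets
and satisfies
\[
   s=|S|\le3xr^{0.55},\qquad |N\setminus S|\ge t/2 .
\]
For each undesignated color, apply Lemma~\ref{lem:pairs} to its edges that meet $S$. This lists at
most $4t$ pairs. By Tur\'an's theorem we can delete $q\ge t/34$ vertices of $N\setminus S$ so that
every undesignated color keeps an edge meeting $S$. The designated stars keep such edges too.

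Keep one such edge of each color and discard the isolated vertices outside $S$. Then contract one
edge at each remaining vertex outside $S$. We obtain a multigraph on $S$ with at least $s+q$
edges. Each of its edges corresponds to a path of length at most two, so a cycle of length $k$ in
it yields a rainbow cycle of length at most $2k$ in $G$.

If $r\le x^{10}$, then $q=\Omega(x^{0.45}r^{0.55})$ and hence $s/q=O(x^{0.55})$.
Lemma~\ref{lem:excess} gives $\rg(G)=O(x^{0.55}\log x)$, a contradiction. If $r>x^{10}$, then
$n<r^{1.1}$ and $q/s=\Omega(r^{0.35})$. The multigraph has no cycle of length at most $8$, so it
is simple and has a subgraph of minimum degree at least $r^{0.3}+1$. In this subgraph the paths of
length four from one vertex have distinct ends, and there are at least $r^{1.2}>n$ of them. This
contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}]
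For $r=1$ we have $\rg(G)\le n$. For $x<x_0$, Theorem~\ref{thm:main} follows from
Theorem~\ref{thm:HLLX} by taking $C\ge5000x_0^{1/8}$. Let $r\ge2$ and $x\ge x_0$, and keep exactly
$r$ edges of each color. By Theorem~\ref{thm:reduction}, either $\rg(G)\le0.9x$ or we have the
tail coloring of an $n$-vertex digraph with all out-degrees equal to $r$. In the second case
$\rg(G)$ is at most the girth of this digraph, and Theorem~\ref{thm:digraph} applies. This proves
Theorem~\ref{thm:main}.

The same alternative shows that Conjecture~\ref{conj:CH} implies Conjecture~\ref{conj:A} for the
pair $(n,r)$. With Shen's result~\cite{ShenGirth}, this gives Corollary~\ref{cor}(ii). Part (i)
follows from Theorems~\ref{thm:main} and~\ref{thm:digraph} once $Cx^{-1/8}<1$, because the length
of a cycle is an integer.
\end{proof}

\section*{Use of AI}
The proofs and the text of this paper were produced by an AI model. They have not yet been checked
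independently.

\end{document}
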